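\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{question*}{Question}
\newcommand{\nd}{\overline{d}}

\title{Immersions in graphs with independence number 2 and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lescure and Meyniel conjectured that every graph $G$ contains a strong immersion of $K_{\chi(G)}$. For graphs with independence number~2 this was recently proved, after Botler et al.\ had found in every such $n$-vertex graph an immersion of each complete bipartite graph on $\lceil n/2\rceil$ vertices. With no hypothesis on the independence number, we show that minimum degree $4t$, or chromatic number $5t/2$, forces a strong immersion of $K_t$. The previous bounds were $7t+7$ and $3.54t+4$, for immersions that need not be strong. We also strengthen the theorem of Botler et al.: every $n$-vertex graph with independence number~2 contains a totally odd immersion of each triangle-free graph on $\lceil n/2\rceil$ vertices.
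\end{abstract}

\maketitle

\section{Introduction}

Must a graph with large chromatic number contain a large clique in some generalized sense? For minors, the exact answer proposed by Hadwiger was $K_{\chi(G)}$, and a counterexample with independence number~2 has recently been announced~\cite{OAI}. This paper is about the same question for immersions.

An \emph{immersion} of a graph $F$ in a graph $G$ consists of an injection $f\colon V(F)\to V(G)$ and pairwise edge-disjoint paths of $G$, one joining $f(u)$ to $f(v)$ for each edge $uv$ of $F$. The vertices in the image of $f$ are the \emph{branch vertices}. The immersion is \emph{strong} if no branch vertex is internal to any of the paths, and \emph{totally odd} if all the paths have odd length.

\begin{conjecture}[Lescure and Meyniel \cite{LM}]\label{conj:LM}
Every graph $G$ contains a strong immersion of $K_{\chi(G)}$.
\end{conjecture}

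Abu-Khzam and Langston~\cite{AL} posed the version without the word ``strong'', which is also open. Progress for general graphs has come through the minimum degree. DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar, and Scheide~\cite{DDFMMS} proved that minimum degree $200t$ forces a strong immersion of $K_t$, and Dvo\v{r}\'ak and Yepremyan~\cite{DY} lowered this to $11t+7$. For immersions that need not be strong, Gauthier, Le, and Wollan~\cite{GLW} showed that minimum degree $7t+7$ suffices, and so does chromatic number $3.54t+4$. To our knowledge these are the best bounds to date.

Much more is known for graphs with independence number~2. Vergara~\cite{V} conjectured that every such graph on $n$ vertices contains an immersion of $K_{\lceil n/2\rceil}$. Botler, Jim\'enez, Lintzmayer, Pastine, Quiroz, and Sambinelli proved the following, of which Chen and Deng~\cite{CD} later gave a simpler proof.

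\begin{theorem}[Botler et al.\ \cite{BJLPQS}]\label{thm:source}
If $G$ has $n$ vertices and $\alpha(G)=2$, then $G$ contains an immersion of $K_{\ell,\lceil n/2\rceil-\ell}$ whenever $1\le\ell<\lceil n/2\rceil$.
\end{theorem}

Dahlke~\cite{D} then found an immersion of $K_{\chi(G)}$ in every graph with $\alpha(G)=2$, and Deng and Wu~\cite{DW} made it strong. Two ways of going further remain: to remove the hypothesis on $\alpha(G)$, and to control the parity of the paths. Our main result concerns the first.

\begin{theorem}\label{thm:main}
Every graph with minimum degree at least $4t$ contains a strong immersion of $K_t$.
\end{theorem}

A Kempe chain argument turns this into a statement about colorings.

\begin{corollary}\label{cor:chi}
Every graph $G$ contains a strong immersion of $K_{\lfloor 2\chi(G)/5\rfloor}$.
\end{corollary}

As for parity, Jim\'enez, Quiroz, and Thraves Caro~\cite{JQT} conjectured that the immersion in Conjecture~\ref{conj:LM} can be taken totally odd. This is open even when $\alpha(G)=2$. In that case the largest clique known to have a totally odd immersion in every $n$-vertex graph has about $2n/5$ vertices~\cite{GLW,B}; see also~\cite{EM}. The constructions in \cite{BJLPQS} and \cite{DW} use paths of even length. We reach $\lceil n/2\rceil$ vertices for every triangle-free graph, and in particular for the graphs in Theorem~\ref{thm:source}.

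\begin{theorem}\label{thm:odd}
Let $G$ be an $n$-vertex graph with $\alpha(G)\le2$, and let $F$ be a triangle-free graph on $\lceil n/2\rceil$ vertices. Then $G$ contains an immersion of $F$ in which every path has length $1$ or $3$.
\end{theorem}

Two disjoint cliques show that $\lceil n/2\rceil$ cannot be increased. Our results do not settle either conjecture. Corollary~\ref{cor:chi} misses Conjecture~\ref{conj:LM} by a factor of $5/2$, and Theorem~\ref{thm:odd} does not cover cliques or give a strong immersion.

The proof of Theorem~\ref{thm:main} works in the framework of \cite{DDFMMS,DY,GLW}. One suppresses vertices of a smallest even counterexample along matchings in the complements of their neighborhoods, and tolerates parallel edges at a few special vertices. When a matching is missing, Tutte's theorem supplies further special vertices. We depart from that work in three ways. We never restart the suppressions. We keep all current special vertices completely joined to one shrinking set. Finally, we take as branch vertices only the last $t$ special vertices, and join them in an intermediate graph of the process.

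Section~\ref{sec:prelim} collects notation and tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Corollary~\ref{cor:chi} in Section~\ref{sec:chi}. Section~\ref{sec:odd} proves Theorem~\ref{thm:odd} and ends with a question.

\section{Preliminaries and notation}\label{sec:prelim}

Graphs are finite and simple. Multigraphs may have parallel edges but no loops. We write $N_G(v)$ for the set of neighbors of $v$, $d_G(v)$ for the number of edges at $v$, and $G[X]$ for the subgraph induced by $X$. A multigraph is \emph{even} if all its degrees are even.

Let $z$ be a vertex of even degree. To \emph{suppress} $z$ is to partition the edges at $z$ into pairs, add a new edge $uv$ for each pair $zu,zv$ with $u\ne v$, and delete $z$. Suppose $G'$ is obtained from a multigraph $G$ by suppressing the vertices of a set $S$ one at a time. Then the edges of $G'$ correspond to pairwise edge-disjoint trails of $G$ with the same ends and with all internal vertices in $S$. This has two consequences.
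\begin{enumerate}[(S1)]
\item If $G'$ contains a strong immersion of $K_t$, then so does $G$.
\item For $x\in V(G')$, the number of vertices adjacent to $x$ in $G'$ but not in $G$ is at most the number of edges of $G$ between $x$ and $S$.
\end{enumerate}

We use three known results. The first is a standard form of the Tutte--Berge formula; see~\cite{LP}.

\begin{theorem}\label{thm:TB}
Every graph $\Gamma$ has a set $U$ of vertices with the following property. If $\Gamma-U$ has $c$ components of odd order, then every maximum matching of $\Gamma$ leaves exactly $c-|U|$ vertices uncovered, and these lie in distinct odd components of $\Gamma-U$.
\end{theorem}

\begin{theorem}[H\"aggkvist and Janssen \cite{HJ}]\label{thm:HJ}
If each edge of $K_s$ is given a list of at least $s$ colors, then $K_s$ has a proper edge-coloring from these lists.
\end{theorem}

\begin{theorem}[\cite{NW,T,SL}]\label{thm:tree}
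Let $k$ be a positive integer. Suppose that, for every $p$ and every partition of $V(G)$ into $p$ nonempty parts, at least $k(p-1)$ edges join different parts. Then $G$ has a spanning tree $R$ with $d_R(v)\le\lceil d_G(v)/k\rceil+1$ for every vertex $v$.
\end{theorem}

Indeed, by the theorem of Nash-Williams~\cite{NW} and Tutte~\cite{T}, such a graph has $k$ edge-disjoint spanning trees. Their average is a point of the spanning tree polytope with fractional degree at most $d_G(v)/k$ at each $v$. Singh and Lau~\cite{SL} proved that if a point of this polytope satisfies integer upper bounds on the degrees, then some spanning tree exceeds each bound by at most~$1$.

For a positive integer $d$, call a graph $G$ \emph{$d$-admissible} if it is nonempty and even, and
\[
\sum_{v\in V(G)}\max\{0,d-d_G(v)\}<d .
\]
Such a graph has a vertex of degree at least $d$. Otherwise, if it has $n$ vertices, the sum is at least $n\cdot\max\{1,d-n+1\}\ge d$. The idea of passing to such a graph is due to Dvo\v{r}\'ak and Yepremyan~\cite{DY}. We prove the version we need.

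\begin{lemma}\label{lem:even}
Let $d\ge10$ be even. Every graph $G$ with minimum degree at least $d+4$ has a $d$-admissible subgraph.
\end{lemma}

\begin{proof}
Let $X$ be a minimal nonempty set of vertices such that fewer than $d$ edges leave $X$. It exists because no edge leaves $V(G)$. Put $H=G[X]$. In a partition of $X$ into $p\ge2$ parts, at least $d$ edges of $G$ leave each part. So more than $(pd-d)/2$ edges of $H$ join different parts. By Theorem~\ref{thm:tree}, $H$ has a spanning tree $R$ with $d_R(v)\le\lceil 2d_H(v)/d\rceil+1$ for all $v$.

The tree $R$ has a subgraph whose odd-degree vertices are exactly those of $H$. Deleting its edges from $H$ leaves an even graph $H'$. Let $o(v)$ be the number of edges from $v\in X$ to $V(G)\setminus X$. If $d_H(v)\le3d/2$, then $d_{H'}(v)\ge d_H(v)-4\ge d-o(v)$. If $d_H(v)>3d/2$, then
\[
d_{H'}(v)\ge d_H(v)(1-2/d)-2>3d/2-5\ge d .
\]
Since $\sum_{v\in X}o(v)<d$, the graph $H'$ is $d$-admissible.
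\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For $t\le3$ any cycle gives the immersion, so let $t\ge4$. By Lemma~\ref{lem:even}, it suffices to prove that every $(4t-4)$-admissible graph contains a strong immersion of $K_t$. Suppose not, and let $G$ be a $(4t-4)$-admissible counterexample with as few vertices as possible.

The proof has four parts. We first describe a sequence of suppressions, and then find what stops it from continuing. This yields $t$ vertices with few non-neighbors in a common set, and we join them by paths of length at most~2.

\subsection{Marking and suppressing vertices}

We consider sequences of triples $(G_j,Z_j,W_j)$, $j=0,1,\dots$, where $G_j$ is a multigraph and $Z_j,W_j$ are disjoint sets of its vertices. The vertices of $Z_j$ are said to be \emph{marked} in $G_j$. We start with a vertex $z_1$ of degree at least $4t-4$, and put
\[
G_0=G,\qquad Z_0=\{z_1\},\qquad W_0=N_G(z_1).
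\]
For $j\ge1$, we require that $G_j$ is obtained from $G_{j-1}$ by suppressing a vertex $z_j\in Z_{j-1}$, that $Z_j\supseteq Z_{j-1}\setminus\{z_j\}$, and that $W_j\subseteq W_{j-1}$. Thus $r_j=j+|Z_j|$ is the number of vertices that have been marked so far. We also require the following for every $j$.
\begin{enumerate}[(P1)]
\item $G_j$ is even, and every unmarked vertex has the same degree in $G_j$ as in $G$.
\item Two vertices that are not both marked are joined by at most one edge, with at most one exception. The exception, called the \emph{double edge}, is a pair of parallel edges between a marked vertex and an unmarked vertex.
\item Every vertex of $Z_j$ is adjacent in $G_j$ to every vertex of $W_j$.
\item $r_j\le t-1$ and $|W_j|\ge4t-2-2r_j$.
\end{enumerate}

These conditions hold for $j=0$. By (P4) every such sequence is finite. Fix one that cannot be extended, let $(G_i,Z_i,W_i)$ be its last term, and write $W=W_i$ and $r=r_i$. By (P4),
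\begin{equation}\label{eq:W}
|W|\ge2t .
\end{equation}
By (S1), no $G_j$ contains a strong immersion of $K_t$. If $Z_i$ were empty, then by (P1), (P2) and~\eqref{eq:W}, $G_i$ would be a $(4t-4)$-admissible graph smaller than $G$. Hence $Z_i\ne\emptyset$. Let $z$ be the marked end of the double edge of $G_i$ if there is one, and any vertex of $Z_i$ otherwise.

\subsection{The obstruction to one more suppression}

In this subsection adjacency refers to $G_i$. Let $E_z$ be the set of edges from $z$ to unmarked vertices. By the \emph{tip} of such an edge we mean its unmarked end. By (P2), at most one vertex is the tip of two edges of $E_z$. By (P3), every vertex of $W$ is a tip. Let $\Gamma$ be the graph with vertex set $E_z$ in which two edges are adjacent when their tips are distinct and non-adjacent. Fix a maximum matching $M$ of $\Gamma$.

\begin{claim}\label{cl:B}
There are pairwise disjoint nonempty sets $B_1,\dots,B_q$ of tips, where $q\ge0$, with union $B$, and a set $W'\subseteq W\setminus B$, such that:
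\begin{enumerate}[(i)]
\item at most one edge of $E_z$ is uncovered by $M$ and has its tip outside $B$;
\item each vertex of $B_h$ is adjacent to all of $W'\cup(B\setminus B_h)$, for $1\le h\le q$;
\item $|W'|\ge|W\setminus B|-q$;
\item $|B|<t$.
\end{enumerate}
\end{claim}

\begin{proof}
If $M$ leaves at most one edge of $E_z$ uncovered, take $q=0$ and $W'=W$. Otherwise, let $U$ be given by Theorem~\ref{thm:TB}. Then $\Gamma-U$ has at least $|U|+2$ odd components. Let $C_0$ be one of them with the most tips, and let $B_0$ be its set of tips.

Two edges with the same tip have the same neighbors in $\Gamma$. So if they lie in different components of $\Gamma-U$, then each of them forms a component by itself. Hence the sets of tips of the odd components other than $C_0$ are pairwise disjoint, except that one singleton may occur twice. Let $B_1,\dots,B_q$ be these sets, without repetition. Then $q\ge|U|$. Let $W'$ be obtained from $W\setminus B$ by removing the tips of the edges in $U$.

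Now (i) follows from Theorem~\ref{thm:TB}, and (iii) follows from $q\ge|U|$. Distinct tips of edges in different components of $\Gamma-U$ are adjacent, which gives (ii).

Suppose $|B|\ge t$. If every $B_h$ is a singleton, then $B$ is a clique by (ii), a contradiction. Otherwise $|B_0|\ge2$, so $B_0$ is disjoint from $B$ and completely joined to it. For each $h$, we have $|B_h|\le|B_0|$, so we can properly color the edges of the complete graph on $B_h$ using the vertices of $B_0$ as colors. Join $x,y\in B_h$ by the path $xwy$, where $w$ is the color of $xy$. Join vertices in different sets $B_h$ by an edge. This is a strong immersion of $K_{|B|}$ in $G_i$, again a contradiction.
\end{proof}

\begin{claim}\label{cl:many}
$r+|B|\ge t$.
\end{claim}

\begin{proof}
Suppose $r+|B|\le t-1$. We extend the sequence with
\[
z_{i+1}=z,\qquad Z_{i+1}=(Z_i\setminus\{z\})\cup B,\qquad W_{i+1}=W'.
\]
To suppress $z$, we first pair the edges matched by $M$. The remaining edges at $z$ are even in number, and we pair them arbitrarily. By Claim~\ref{cl:B}(i), all but at most one of these remaining edges go to $Z_{i+1}$. So any pair of edges going to the same vertex goes to $Z_{i+1}$, and (P1) holds.

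The pairs of $M$ create edges between vertices that were non-adjacent. No two of these new edges are parallel, because at most one vertex is a tip twice. The other pairs create edges inside $Z_{i+1}$, and at most one edge with exactly one end in $Z_{i+1}$. The double edge of $G_i$, if any, disappears with $z$. Hence (P2) holds.

Property (P3) follows from (P3) for $G_i$ and Claim~\ref{cl:B}(ii). Finally, $r_{i+1}=r+|B|$ and $|W'|\ge|W|-|B|-q\ge|W|-2|B|$, so (P4) holds. This contradicts the choice of the sequence.
\end{proof}

\subsection{The branch vertices and their non-neighbors}

Put
\[
b=|B|,\qquad b_h=|B_h|,\qquad \beta=|B\cap W|,\qquad a=t-b .
\]
By Claims~\ref{cl:B}(iv) and~\ref{cl:many}, we have $1\le a\le r$. By~\eqref{eq:W} and Claim~\ref{cl:B}(iii),
\begin{equation}\label{eq:Wprime}
|W\setminus B|\ge2t-\beta\qquad\text{and}\qquad|W'|\ge2t-\beta-q .
\end{equation}

List the vertices of $Z_i$ as $z_{i+1},\dots,z_r$, with $z_r=z$. Let
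\[
A=\{z_{r-a+1},\dots,z_r\},\qquad T=A\cup B,\qquad \tau=\min\{i,r-a\}.
\]
Then $|T|=t$, the set $A$ is disjoint from $W$, and $T\cup W\subseteq V(G_\tau)$. Moreover, the vertices $z_{\tau+1},\dots,z_i$ suppressed after $G_\tau$ all lie in $A\setminus\{z\}$. We will find a strong immersion of $K_t$ in $G_\tau$ whose set of branch vertices is $T$.

From now on adjacency refers to $G_\tau$ unless stated otherwise. Let $\nd(x,S)$ be the number of vertices of $S\setminus\{x\}$ that are not adjacent to $x$. Put $\varepsilon(x)=1$ if $x$ is the unmarked end of the double edge of $G_\tau$, and $\varepsilon(x)=0$ otherwise. By (P2), if $x$ is unmarked in $G_\tau$, then for every set $S$,
\begin{equation}\label{eq:edges}
\text{there are at most $|N_{G_\tau}(x)\cap S|+\varepsilon(x)$ edges between $x$ and $S$.}
\end{equation}

The next claim says that a branch vertex can miss many vertices of $W$ or $W'$ only if it is adjacent to about as many other branch vertices.

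\begin{claim}\label{cl:missing}
The following hold.
\begin{enumerate}[(i)]
\item If $x\in A$, then $\nd(x,W\cup A)\le a-1+\varepsilon(x)$.
\item If $x\in B_h$, then $\nd\bigl(x,W'\cup A\cup(B\setminus B_h)\bigr)\le a-1+\varepsilon(x)$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Let $j\ge\tau$ be least such that $x\in Z_j$. By (P3), $x$ is adjacent in $G_j$ to all of $W$. If $j=\tau$, we are done. Otherwise $x$ is unmarked in $G_\tau$, and $G_j$ arises from $G_\tau$ by suppressing vertices of $A\setminus\{x\}$. By (S2) and~\eqref{eq:edges},
\[
\nd(x,W)\le|N_{G_\tau}(x)\cap A|+\varepsilon(x).
\]
Adding $\nd(x,A)=a-1-|N_{G_\tau}(x)\cap A|$ gives the bound.

(ii) The vertex $x$ is unmarked in $G_i$, and hence in $G_\tau$. By Claim~\ref{cl:B}(ii), it is adjacent in $G_i$ to all of $S=W'\cup(B\setminus B_h)\cup\{z\}$. The multigraph $G_i$ arises from $G_\tau$ by suppressing vertices of $A'=A\setminus\{z\}$. So $\nd(x,S)\le|N_{G_\tau}(x)\cap A'|+\varepsilon(x)$, as before. Adding $\nd(x,A')=a-1-|N_{G_\tau}(x)\cap A'|$ gives the bound.
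\end{proof}

\subsection{Constructing the immersion}

We give each non-adjacent pair $x,y\in T$ a \emph{color}, which is a common neighbor $w\in W\setminus B$ of $x$ and $y$, so that pairs sharing a vertex get different colors. The paths $xwy$, together with one edge for each adjacent pair in $T$, then form a strong immersion of $K_t$.

We begin with the pairs inside a set $B_h$. At most one vertex has $\varepsilon(x)=1$. So by Claim~\ref{cl:missing}(ii) and~\eqref{eq:Wprime}, the number of common neighbors in $W'$ of any two vertices of $B_h$ is at least
\[
|W'|-(2a-1)\ge2t-b-q-2a+1=b-q+1\ge b_h .
\]
By Theorem~\ref{thm:HJ}, we can color the non-adjacent pairs inside each $B_h$.

We color the remaining non-adjacent pairs one at a time. A pair $x,y$ takes its color from a set $\Pi$, where $\Pi=W\setminus B$ if $x,y\in A$, and $\Pi=W'$ otherwise. A color in $\Pi$ is unavailable at $x$ if it is not adjacent to $x$, or if it was given to another pair containing $x$. So fewer than $\nd(x,\Pi\cup T)$ colors are unavailable at $x$, and it suffices to check that
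\begin{equation}\label{eq:goal}
|\Pi|\ge\nd(x,\Pi\cup T)+\nd(y,\Pi\cup T).
\end{equation}
Claim~\ref{cl:missing} gives
\begin{align*}
\nd(x,\Pi\cup T)&\le a+|B\setminus W|=t-\beta&&\text{if }x\in A,\\
\nd(x,W'\cup T)&\le a+b_h-1&&\text{if }x\in B_h .
\end{align*}
We use~\eqref{eq:Wprime} in each of the three cases.

\smallskip\noindent\textbf{Case 1}, $x,y\in A$. Here $|\Pi|\ge2t-\beta\ge2(t-\beta)$.

\smallskip\noindent\textbf{Case 2}, $x\in A$ and $y\in B_h$. Since $q\le b-b_h+1$,
\[
|\Pi|\ge2t-\beta-(b-b_h+1)=(t-\beta)+(a+b_h-1).
\]

\noindent\textbf{Case 3}, $x\in B_h$ and $y\in B_k$ with $h\ne k$. Since $\beta\le b$ and $q\le b-b_h-b_k+2$,
\[
|\Pi|\ge2t-b-(b-b_h-b_k+2)=(a+b_h-1)+(a+b_k-1).
\]

So~\eqref{eq:goal} always holds, and $G_\tau$ contains a strong immersion of $K_t$. By (S1) so does $G$. This contradiction proves Theorem~\ref{thm:main}.\qed

\section{Evidence for Conjecture~\ref{conj:LM}}\label{sec:chi}

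We now deduce the bound in terms of the chromatic number. The use of Kempe chains at a vertex of small degree is not new; see~\cite{GLW}.

\begin{proof}[Proof of Corollary~\ref{cor:chi}]
Let $k=\chi(G)$ and $t=\lfloor2k/5\rfloor$, and assume $t\ge1$. Passing to a subgraph, we may assume that $\chi(G-v)=k-1$ for every vertex $v$. By Theorem~\ref{thm:main}, we may also assume that some vertex $v$ has degree at most $4t-1$.

Properly color $G-v$ with $k-1$ colors. Every color appears on $N_G(v)$, as otherwise $\chi(G)<k$. If $s$ colors appear there exactly once, then $s+2(k-1-s)\le4t-1$. Hence $s\ge2k-4t-1\ge t-1$. So we may assume that, for $1\le j\le t-1$, the vertex $v$ has exactly one neighbor $x_j$ of color $j$.

For $j\ne h$, there is a path from $x_j$ to $x_h$ in $G-v$ using only the colors $j$ and $h$. Otherwise, exchanging these two colors on the two-colored component containing $x_j$ would free the color $j$ for $v$. Paths for different pairs of colors share no edge, and the path for $j,h$ contains no $x_g$ with $g\notin\{j,h\}$. Together with the edges $vx_j$, they form a strong immersion of $K_t$.
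\end{proof}

\section{Totally odd immersions}\label{sec:odd}

In this section we prove Theorem~\ref{thm:odd}. Call a graph \emph{pentagonal} if its vertices can be partitioned into sets $V_0,\dots,V_4$, some possibly empty, such that every edge joins $V_j$ to $V_{j+1}$ for some $j$. Indices are taken modulo~5. H\"aggkvist~\cite{H} proved that triangle-free graphs on $n$ vertices with minimum degree greater than $3n/8$ are pentagonal. Structure of this kind in the complement has been used for immersions in~\cite{BFL}. We need a version for degree sums.

\begin{lemma}\label{lem:ore}
Let $H$ be an edge-maximal triangle-free graph on $n$ vertices. If $d_H(x)+d_H(y)>3n/4$ for every edge $xy$, then $H$ is pentagonal.
\end{lemma}

\begin{proof}
Suppose not. Then $H$ is not bipartite. By maximality, any two non-adjacent vertices have a common neighbor, so a shortest odd cycle has length five. Let it be $v_0v_1v_2v_3v_4$. Every vertex has at most two neighbors on this cycle. If all have exactly two, then the sets $V_j=N_H(v_{j-1})\cap N_H(v_{j+1})$ show that $H$ is pentagonal. So some vertex $w$ has at most one.

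We may assume that $w$ has exactly one. Indeed, suppose it has none, and let $w'$ be a common neighbor of $w$ and $v_0$. If $w'$ has only one neighbor on the cycle, we use $w'$ in place of $w$. Otherwise $w'$ can replace $v_1$ or $v_4$ in the cycle, and $w$ has exactly one neighbor on the new cycle.

Say that $v_0$ is the neighbor of $w$ on the cycle. Let $u_2$ be a common neighbor of $w$ and $v_2$, and let $u_3$ be a common neighbor of $w$ and $v_3$. Then
\[
D=v_0\,v_1\,v_2\,u_2\,w\,u_3\,v_3\,v_4
\]
is a cycle of length eight with chords $v_0w$ and $v_2v_3$. Let $K=\{v_0,v_2,w,v_3\}$ and $R=\{v_1,u_2,u_3,v_4\}$. An independent set has at most two vertices in $K$, and it meets $V(D)$ either in $R$ or in at most three vertices. Note that every neighborhood in $H$ is independent.

If no vertex is adjacent to all of $R$, then the degrees of the vertices of $D$ sum to at most $3n$. This is impossible, as $D$ has a perfect matching with four edges.

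So some vertex $z$ is adjacent to all of $R$. It is not in $K$, since it would form a triangle with its chord. Give weight $3$ to each edge of $D$, weight $6$ to each of the two chords, and weight $2$ to each edge from $z$ to $R$. The total weight is $44$. Let $\omega(v)$ be the weight of the edges at $v$. Then $\omega$ is $12$ on $K$, it is $8$ on $R\cup\{z\}$, and it is $0$ elsewhere. So $\omega$ sums to at most $32$ on every independent set, and
\[
33n=44\cdot\frac{3n}{4}<\sum_{v}\omega(v)\,d_H(v)=\sum_{u}\sum_{v\in N_H(u)}\omega(v)\le32n,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:penta}
If $G$ has $2t-1$ vertices and its complement is pentagonal, then $G$ contains an immersion of $K_t$ in which every path has length $1$ or $3$.
\end{lemma}

\begin{proof}
Take a partition $V_0,\dots,V_4$ as in the definition, labeled so that $V_1$ is a largest part. Each $V_j\cup V_{j+2}$ is a clique of $G$, so we may assume that each has at most $t-1$ vertices. Taking complements of $V_4\cup V_1$ and $V_1\cup V_3$, we see that both $|V_3|$ and $|V_4|$ are at least $t-|V_0\cup V_2|$. Choose $Y\subseteq V_3$ of this size, and injections $g\colon Y\to V_4$ and $h\colon V_2\to V_1$.

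The branch vertices are those of $V_0\cup V_2\cup Y$. Join $v\in V_2$ to $y\in Y$ by the path $v\,g(y)\,h(v)\,y$. Each edge of this path determines the pair $(v,y)$, so these paths are edge-disjoint. All other pairs of branch vertices are adjacent.
\end{proof}

The inductive step in the following proof is that of Botler et al.~\cite{BJLPQS}. The two lemmas above replace the rest of their argument.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
We use induction on $t=|V(F)|$, the case $t=1$ being trivial. By deleting vertices and edges, we may assume that $n=2t-1$ and that the complement $H$ of $G$ is an edge-maximal triangle-free graph. Since $F$ is triangle-free, it has a vertex $u$ of degree $\ell\le t/2$.

Suppose first that $H$ has an edge $xy$ such that the set $C=N_G(x)\cap N_G(y)$ has at least $\ell-1$ vertices. By induction, $G-x-y$ contains an immersion of $F-u$ with paths of length $1$ or $3$. Let $L$ be the set of branch vertices corresponding to the neighbors of $u$. If $L\subseteq N_G(y)$, we map $u$ to $y$ and are done.

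Otherwise, let $L'=L\setminus N_G(x)$. Since $\alpha(G)\le2$, we have $L'\subseteq N_G(y)$, and so
\[
|L'|+|C\cap L|\le|N_G(y)\cap L|\le\ell-1\le|C| .
\]
Hence we can choose distinct vertices $c_w\in C\setminus L$ for $w\in L'$. Map $u$ to $x$. Join $x$ to each $w\in L'$ by the path $x\,c_w\,y\,w$, and to each other vertex of $L$ by an edge. These paths are pairwise edge-disjoint, and each of their edges meets $\{x,y\}$. So they complete the immersion.

We may therefore assume that every edge $xy$ of $H$ satisfies
\[
d_H(x)+d_H(y)=n-|N_G(x)\cap N_G(y)|\ge n-\ell+2>3n/4 .
\]
By Lemma~\ref{lem:ore}, $H$ is pentagonal. Lemma~\ref{lem:penta} then gives the required immersion of $K_t$, and hence of $F$.
\end{proof}

We close by returning to general graphs. Minimum degree $t-1$ does not force an immersion of $K_t$ for large $t$~\cite{DDFMMS}, but it is open whether minimum degree $t$ does; see~\cite{DY}. If minimum degree $t$ forced a strong immersion of $K_t$, then the argument of Section~\ref{sec:chi} would prove Conjecture~\ref{conj:LM}. In our proof of Theorem~\ref{thm:main}, about $2t$ of the degree pays for the shrinking of $W$, and the other $2t$ pays for the non-neighbors counted in Claim~\ref{cl:missing}. The matchings $M$ were arbitrary, and a more careful choice might save the second cost.

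\begin{question*}
Does minimum degree $2t$ force a strong immersion of $K_t$?
\end{question*}

\end{document}
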